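\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\bP{\mathbb P}
\def\bT{\mathbb T}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\M{\overline{\mathfrak M}}
\def\lra{\longrightarrow}
\def\blr#1{\big\langle{#1}\big\rangle}
\def\bpar{\bar\partial}
\def\om{\omega}
\def\si{\sigma}
\def\ep{\epsilon}
\def\GW{\textnormal{GW}}
\def\PD{\textnormal{PD}}

\begin{document}

\title{On the Higher-Genus Gromov-Witten Invariants\\ of Symplectic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A hyperplane property expresses the Gromov-Witten invariants of a hypersurface in terms of
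the ambient manifold and the line bundle that defines the hypersurface.
Li and Zinger proved such a property in genus one and proposed an extension to all genera.
We show that no hyperplane property can hold for all symplectic hypersurfaces in all genera
and degrees, even for quintics in the standard~$\bP^4$.
We construct symplectic quintics in~$\bP^4$ that are diffeomorphic to the complex quintic and
have the same GW-invariants in low genus, but not in all genera, and we compute the first
discrepancy. In particular, they are not symplectically isotopic to complex hypersurfaces.
A discrepancy of the same kind occurs in the Fano range, for cubics in~$\bP^8$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Gromov-Witten Invariants and Symplectic Hypersurfaces}

Most computations of the GW-invariants of a projective hypersurface $Y$ begin by moving the problem
to the ambient projective space.
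In genus zero, the invariants of a degree-$a$ hypersurface $Y\subset\bP^n$ are integrals over
$\M_{0,l}(\bP^n,d)$ of the euler class of a vector bundle built from~$\cO(a)$.
Li and Zinger~\cite{LZ} proved an analogous {\tt hyperplane property} for the reduced
genus-one invariants, which differ from the standard ones by genus-zero terms.
This led to the proof of the genus-one mirror formula for the quintic threefold in~\cite{Z}.

These relations are symplectic in nature.
The main result of~\cite{LZ} is proved for the zero set of a pseudo-holomorphic section
of a positive bundle $L$ over an almost K\"ahler manifold $(X,\om,J)$, under a regularity assumption on~$J$.
The euler class that appears in it is defined for every $J$ and does not depend on~$J$;
see Theorem~2.3 and Corollary~1.4 in~\cite{LZ}.
Subsection~1.1 of~\cite{LZ} proposes reduced invariants in every genus which, under suitable assumptions,
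satisfy a hyperplane property and differ from the standard invariants by lower-genus terms.
The GW-invariants of $Y$ would then be determined by $(X,\om)$ and~$L$.

Reduced invariants in higher genus have since been defined in several ways; see \cite{HL}, \cite{CMMP},
and~\cite{X}.
The algebraic definitions are made in the range $ad>2g-2$, in which the pull-back of $\cO(a)$ to a smooth
degree-$d$ genus-$g$ curve has no~$H^1$.
The same bound appears in the quantum Lefschetz theorems of Fan-Lee~\cite{FL} and Guo-Janda-Ruan~\cite{GJR}.
These determine the invariants of a complex hypersurface from those of~$\bP^n$ together with
initial data in the degrees with $ad\le2g-2$.
It is natural to ask whether the initial data reflect a weakness of the methods or are
information that the ambient space does not contain.
In this paper we show that, in the symplectic category, the latter is the case.

Let $\om$ be the Fubini-Study form on~$\bP^n$, scaled to represent the hyperplane class~$H$.
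A {\tt symplectic hypersurface of degree~$a$} is a closed symplectic submanifold $Y\subset(\bP^n,\om)$
of real codimension two which is Poincar\'e dual to~$aH$.
For $d\ge1$, we put
$$\GW_g^Y(d;c_1,\ldots,c_l)=\sum_{H\cdot A=d}\blr{H^{c_1},\ldots,H^{c_l}}^Y_{g,A},$$
where the sum is over $A\in H_2(Y;\Z)$.
If $l=0$, we denote this number by $N_g^Y(d)$.
We omit the superscript if $Y$ is a smooth complex hypersurface.

\begin{thm}\label{quintic_thm}
For $(h,e)=(11,4)$ and for $(h,e)=(21,8)$, there exists a symplectic hypersurface $Y\subset\bP^4$ of degree~$5$
which is diffeomorphic to the complex quintic threefold and satisfies
$$N_g^Y(d)=N_g(d)\quad\hbox{if}~~g<h~~\hbox{or}~~d<e,
\qquad\qquad N_h^Y(e)=N_h(e)+1.$$
\end{thm}

\begin{thm}\label{cubic_thm}
There exists a symplectic hypersurface $Y\subset\bP^8$ of degree~$3$ such that
$$\GW_g^Y(d;c_1,\ldots,c_l)=\GW_g(d;c_1,\ldots,c_l)\quad\hbox{if}~~g<13~~\hbox{or}~~d<8,
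\qquad N_{13}^Y(8)=N_{13}(8)+1.$$
\end{thm}

In all three examples the discrepancy lies on the line $ad=2g-2$, which is
the edge of the range covered by \cite{FL} and~\cite{GJR}.

\begin{crl}\label{nogo_crl}
It is impossible to assign numbers $N_g^{0;Y}(d)$ to all symplectic quintics $Y\subset\bP^4$
so that both of the following hold for all $g$ and~$d$:\\
${}\quad$ (a) $N_g^{0;Y}(d)$ depends only on $(\bP^4,\om)$, $\cO(5)$, $g$, and $d$;\\
${}\quad$ (b) $N_g^Y(d)-N_g^{0;Y}(d)$ is a function, independent of~$Y$, of the numbers
$N_{g'}^Y(d')$ with $g'<g$.
\end{crl}

Indeed, if (a) and (b) held, two quintics with the same invariants in genus less than~$11$
would have the same invariants in genus~$11$.

Our examples also bear on the symplectic isotopy problem, which asks whether a symplectic
hypersurface of~$\bP^n$ can be deformed to a complex one through symplectic hypersurfaces.
For $n=2$, Siebert and Tian~\cite{ST} proved that it can if the degree is at most~$17$;
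recent preprints remove the bound on the degree, see~\cite{Nod}.
Since GW-invariants do not change under deformations, we obtain

\begin{crl}\label{isot_crl}
The complex quintic and the two quintics of Theorem~\ref{quintic_thm} are diffeomorphic, but
no two of them are isotopic through symplectic hypersurfaces.
The cubic of Theorem~\ref{cubic_thm} is not isotopic through symplectic hypersurfaces to a complex cubic.
\end{crl}

{\it Remark 1:} Every symplectic hypersurface is the zero set of a pseudo-holomorphic section
of~$\cO(a)$, for some connection and some $\om$-tamed~$J$.
Corollary~\ref{nogo_crl} thus says that the higher-genus program of~\cite{LZ} requires a restriction
on $J$ or on the degree, however the reduced invariants are defined.
It does not rule out a formula that applies only to complex hypersurfaces or only if $ad>2g-2$.

{\it Remark 2:} We do not claim that the genera in Theorems~\ref{quintic_thm} and~\ref{cubic_thm}
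are the smallest possible.
We also do not determine whether our hypersurfaces are smoothly isotopic to complex ones.

\subsection{Hypersurfaces from Curves in K3 Surfaces}
\label{setup_subs}

Both theorems come from a single construction.
Throughout the paper,
$$(n,a,r,k)=(4,5,1,1)\qquad\hbox{or}\qquad (n,a,r,k)=(8,3,3,2).$$
Let $u_1,\ldots,u_r$ be linear forms and $v_1,\ldots,v_r$ forms of degree $a-1$ on~$\bP^n$.
In the first case, we take $u_1=X_0$ and $v_1=X_0^4+\ldots+X_4^4$.
In the second case, we take general forms.
We put
$$s=u_1v_1+\ldots+u_rv_r,\qquad S=\big\{u_1=\ldots=u_r=v_1=\ldots=v_r=0\big\}.$$
Thus, $S$ is a smooth K3 surface of degree~$4k$: a quartic in~$\bP^3$ or an intersection of three quadrics in~$\bP^5$.
The class $H\in H^2(S;\Z)$ is primitive by the Lefschetz hyperplane theorem.
The hypersurface $s^{-1}(0)$ is smooth away from~$S$; in the second case, this follows from Bertini's theorem.
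We denote the restriction of $\om$ to $S$ by~$\om_S$.

\begin{dfn}
An {\tt admissible curve} is a closed embedded symplectic surface $B\subset(S,\om_S)$, not necessarily connected,
which is Poincar\'e dual to~$aH$.
\end{dfn}

Suppose $B_i$ is a component of an admissible curve, of genus $g_i$ and degree $e_i=H\cdot B_i$.
Since the components are disjoint, the adjunction formula gives
\begin{equation}\label{adj_e}
2g_i-2=B_i\cdot B_i=B_i\cdot B=ae_i.
\end{equation}
In Subsection~\ref{cut_subs}, we associate to $B$ a symplectic hypersurface
$$Y_B=\{s=\ep\rho\}\subset\bP^n$$
of degree~$a$. Here $\ep>0$ is small and $\rho$ is a smooth section of~$\cO(a)$ whose restriction to $S$ cuts out~$B$.
If $B$ is a complex curve, then it is connected and $Y_B$ is isotopic to a complex hypersurface.

\begin{thm}\label{main_thm}
Suppose $B$ is a disconnected admissible curve, $e$ is the smallest degree of its components,
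$m$ is the number of components of degree~$e$, and $h=1+ae/2$. Then
\begin{alignat*}{1}
\GW_g^{Y_B}(d;c_1,\ldots,c_l)&=\GW_g(d;c_1,\ldots,c_l)\qquad\hbox{if}~~g<h~~\hbox{or}~~d<e;\\
N_h^{Y_B}(e)&=N_h(e)+(-1)^{r((a-1)e+1-h)}\,m.
\end{alignat*}
\end{thm}

The proof cuts $Y_B$ into two pieces.
One of them does not depend on~$B$.
The other is a fibration over $S$ by quadrics that degenerate along~$B$.
It carries a circle action for which $B$ is part of the fixed locus.
Since a generic K3 surface contains no curves, only the fibers and the covers of $B$ contribute to its GW-invariants.
The contribution of the fibers turns out to be a homotopy invariant of the $1$-jet of the equation of~$B$,
and all such $1$-jets are homotopic.

Disconnected symplectic curves dual to a multiple of the symplectic form were found by Auroux in the four-torus;
see~\cite{Gi}.
We adapt his configuration of linear tori and carry it to $S$ through a Kummer degeneration.

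\begin{prp}\label{curve_prp}
Suppose $p_1$ and $p_2$ are positive integers with $p_1+p_2=a$.
There exist an admissible curve with two components $B_1$ and~$B_2$ and a class $\beta_0\in H_2(S;\Z)$ such that
$$H\cdot B_i=4kp_i,\qquad B_1\cdot\beta_0=1,\qquad B_2\cdot\beta_0=-1.$$
\end{prp}

\begin{prp}\label{top_prp}
If $n=4$ and $B$ is as in Proposition~\ref{curve_prp}, then $Y_B$ is diffeomorphic to the complex quintic threefold.
\end{prp}

\subsection{The Three Examples}

Theorems~\ref{quintic_thm} and~\ref{cubic_thm} follow from Theorem~\ref{main_thm} and
Propositions~\ref{curve_prp} and~\ref{top_prp} with the choices in Table~\ref{ex_table}.
In each case $m=1$, $e$ is even, and $h$ is odd, so that the discrepancy is~$+1$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||c|c|c|c|c||}
\hline\hline
$(n,a)$& $(p_1,p_2)$& degrees of $B_1,B_2$& genera of $B_1,B_2$& $(h,e)$\\
\hline
$(4,5)$& $(1,4)$& $4,~16$& $11,~41$& $(11,4)$\\
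$(4,5)$& $(2,3)$& $8,~12$& $21,~31$& $(21,8)$\\
$(8,3)$& $(1,2)$& $8,~16$& $13,~25$& $(13,8)$\\
\hline\hline
\end{tabular}
\caption{The Admissible Curves Used for Theorems~\ref{quintic_thm} and~\ref{cubic_thm}}
\label{ex_table}
\end{center}
\end{table}

The Gopakumar-Vafa number $n_g(d)$ of a quintic differs from $N_g(d)$ by terms of lower genus or lower degree.
For the complex quintic, $n_{11}(4)=n_{21}(8)=0$ by the Castelnuovo bound of~\cite{LiuR}.
The two quintics of Theorem~\ref{quintic_thm} therefore have $n_{11}(4)=1$ and $n_{21}(8)=1$, respectively.
In particular, this bound does not extend to symplectic quintics in~$\bP^4$.

\section{Comparison of GW-Invariants}

\subsection{Review of Gromov-Witten Theory}
\label{review_subs}

We use the following standard properties of the virtual class, in addition to its deformation invariance.
All GW-invariants below count connected curves.

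(G1) {\it Sum formula} \cite{LR}, \cite{IP}.
Suppose a symplectic cut of a closed symplectic manifold $M$ produces $M_1$ and $M_2$ with common divisor~$D$.
Consider the genus-$g$ invariants of $M$ with insertions that come from $M_1\cup_DM_2$,
summed over the classes with a fixed image in $H_2(M_1\cup_DM_2)$.
They equal a sum over connected bipartite graphs.
Each vertex contributes a relative invariant of $(M_1,D)$ or $(M_2,D)$ of genus at most~$g$, and
the classes of the vertices add up to the fixed class.
Each edge is a point of contact with~$D$, weighted by the diagonal of~$D$.
The coefficient of a term depends only on the decorated graph.

(G2) {\it Absolute/relative correspondence} \cite[Section~2]{MP}, \cite[Section~5]{HLR}.
Suppose $\iota\!:D\lra W$ is a symplectic divisor with normal bundle~$N$.
Let $\mu=((\mu_1,\delta_1),\ldots,(\mu_j,\delta_j))$ be a partition of $D\cdot A$ weighted by classes $\delta_i\in H^*(D;\Q)$,
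and let $\varpi$ be a list of primary insertions.
Cutting $W$ near $D$ produces $W$ and $Q=\bP(N\oplus\C)$, and (G1) then takes the form
\begin{equation}\label{absrel_e}
\blr{\varpi,\tau_{\mu_1-1}(\iota_!\delta_1),\ldots,\tau_{\mu_j-1}(\iota_!\delta_j)}^W_{g,A}
=C_{\mu}\blr{\varpi\,|\,\mu}^{W,D}_{g,A}+\ldots,\qquad C_{\mu}\neq0.
\end{equation}
Each omitted term is a product of relative invariants of~$Q$ and of relative invariants of $(W,D)$ that
precede $\langle\varpi|\mu\rangle_{g,A}^{W,D}$ in an order suitable for induction.
This order is defined in terms of the symplectic area, the genus, the number of insertions, and~$\mu$.

(G3) {\it Localization} \cite{CL}, \cite{Hi}.
Suppose a circle acts in a Hamiltonian way on a closed symplectic manifold $W$ and preserves a tamed almost complex structure~$J$.
We need two cases of the virtual localization formula.
First, if the action on $\M_{g,l}(W,A;J)$ has no fixed points, then all its descendant invariants vanish.
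Second, suppose $\M_{g,0}(W,A;J)$ has virtual dimension zero and its only fixed point is the inclusion of a
component $C$ of the fixed locus of~$W$.
If the normal bundle of $C$ is $N_+\oplus N_-$, with weights $+1$ and~$-1$, then
\begin{equation}\label{loc_e}
\langle\,\rangle^W_{g,A}=\frac{1}{\alpha^{\chi(N_+)}(-\alpha)^{\chi(N_-)}}=(-1)^{\chi(N_-)}.
\end{equation}
Here $\alpha$ is the equivariant parameter and $\chi(N)=\deg N+(1-g)\,\textnormal{rk}\,N$.

(G4) {\it Families.}
The construction of the virtual class applies to the stable maps into the fibers of a smooth family $\cW\lra S$
of tamed almost complex manifolds over a closed oriented base; see~\cite{R}.
It is local near the moduli space.
In particular, the fibers may be open, provided the stable maps that meet the support of one of the insertions form a compact space.
The resulting numbers are constant under deformations that preserve this compactness.
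For a product family, the virtual class is the product of $[S]$ and the usual virtual class.

\subsection{Proof of Theorem~\ref{main_thm}}
\label{mainpf_subs}

We first describe the pieces of~$Y_B$.
Over $S$, let
$$L_+=\cO(1),\qquad L_-=\cO(a-1),\qquad L=L_+\otimes L_-,\qquad
E_{\pm}=L_{\pm}^{\oplus r},\qquad E=E_+\oplus E_-.$$
We write the elements of $E$ as $w=(u,v)$ and define $q\!:E\lra L$ by $q(w)=\sum u_iv_i$.
Let
$$\pi\!:P=\bP(E\oplus\C)\lra S$$
be the projection. If $\si$ is a transverse smooth section of $L$ with zero set~$B$, we put
\begin{equation}\label{W_e}
W_B=\big\{[w,t]\in P\!:q(w)=\ep\si t^2\big\},\qquad
D=\big\{[w,0]\in P\!:q(w)=0\big\}.
\end{equation}
Both are smooth manifolds.
Neither $D$ nor its normal bundle $N=\cO_P(1)|_D$ in $W_B$ depends on~$B$.
Fix a form $\rho_0$ of degree $a$ that cuts out a smooth complex curve $B_0\subset S$.
The next two statements are proved in Subsection~\ref{cut_subs} and Section~\ref{W_sec}.

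\begin{prp}\label{cut_prp}
Up to deformation, a symplectic cut of $Y_B$ produces $(W_B,D)$ and a pair $(Z,D)$, and
a symplectic cut of $Y_{B_0}$ produces $(W_{B_0},D)$ and the same pair $(Z,D)$.
The symplectic forms on $W_B$ and $W_{B_0}$ are restrictions of one K\"ahler form on~$P$.
The class $H$ comes from a class on the union of the two pieces which equals $\pi^*H$ on the first piece.
The symplectic form on $Z$ represents $H-c'\,\PD[D]$ for some $c'>0$.
The hypersurface $Y_{B_0}$ is symplectically isotopic to a smooth complex hypersurface.
\end{prp}

The area of a class $A\in H_2(W_B;\Z)$ is determined by $\pi_*A$ and $D\cdot A$.
For $\beta\in H_2(S;\Z)$ and $b\in\Z$, we denote by $\langle\ldots\rangle^B_{g,\beta,b}$ the sum of the genus-$g$
invariants of~$W_B$ over all classes $A$ with $\pi_*A=\beta$ and $D\cdot A=b$.
By Gromov compactness, this sum is finite. Let
$$\Lambda_B=\Big\{\Big(g,\sum m_i[B_i]\Big)\!:~g,m_i\in\Z^{\ge0},~~g\ge g_i~\hbox{whenever}~m_i>0\Big\}.$$

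\begin{prp}\label{W_prp}
Suppose $B$ is an admissible curve. Consider the descendant invariants of $W_B$
whose insertions are of the forms $\pi^*\gamma$ and $\iota_!\delta$, with $\gamma\in H^*(S;\Q)$ and $\delta\in H^*(D;\Q)$.\\
${}\quad$ (1) If $(g,\beta)\not\in\Lambda_B$, then $\langle\ldots\rangle^B_{g,\beta,b}=0$.\\
${}\quad$ (2) For each component $B_i$ of $B$, $\langle\,\rangle^B_{g_i,[B_i],0}=(-1)^{r((a-1)e_i+1-g_i)}$.\\
${}\quad$ (3) If $b>0$ and there is at least one insertion, then
$\langle\ldots\rangle^B_{g,0,b}=\langle\ldots\rangle^{B_0}_{g,0,b}$.
\end{prp}

We now pass to relative invariants.
If $\varpi$ is a list of classes pulled back from~$S$, let $\langle\varpi|\mu\rangle^B_{g,\beta}$
be the sum of the relative invariants of $(W_B,D)$ over all $A$ with $\pi_*A=\beta$ and $D\cdot A=|\mu|$.

\begin{lmm}\label{rel_lmm}
(1) If $(g,\beta)\not\in\Lambda_B$, then $\langle\varpi|\mu\rangle^B_{g,\beta}=0$.\\
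(2) If $\beta\neq0$, then $\langle\,|\emptyset\rangle^B_{g,\beta}=\langle\,\rangle^B_{g,\beta,0}$.\\
(3) If $\mu\neq\emptyset$, then $\langle\varpi|\mu\rangle^B_{g,0}=\langle\varpi|\mu\rangle^{B_0}_{g,0}$.
\end{lmm}

A generic small deformation $J_S'$ of the complex structure of the K3 surface~$S$ has trivial Picard group and thus no curves.
Together with the Chern connections in~$L_{\pm}$, it induces tamed almost complex structures on $D$ and on
$Q=\bP(N\oplus\C)$ for which the projections to $S$ are holomorphic.
Thus, only classes of $Q$ that project to $0\in H_2(S;\Z)$ contribute to~(\ref{absrel_e}).
We sum~(\ref{absrel_e}) over all $A$ with $\pi_*A=\beta$ and $D\cdot A=|\mu|$.
Since $D\cdot A$ is computed in~$Q$, we obtain a relation among the summed invariants.
Its coefficients depend only on $(D,N)$, and so not on~$B$.
In every term, the classes $\beta_v\in H_2(S;\Z)$ of the $W_B$-vertices add up to~$\beta$, and their genera $g_v$ are at most~$g$.

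If all $(g_v,\beta_v)$ lie in~$\Lambda_B$, then so does $(g,\beta)$.
Thus, if $(g,\beta)\not\in\Lambda_B$, each omitted term in~(\ref{absrel_e}) has a factor that vanishes by induction.
The left-hand side vanishes by Proposition~\ref{W_prp}(1), which gives~(1).

The nonzero classes occurring in $\Lambda_B$ have positive degree.
By~(1), if $\beta=0$, then $\beta_v=0$ for all vertices of a nonzero term.
Each of these vertices has a contact point, since the graph is connected and has a $Q$-vertex.
Claim~(3) now follows by induction from Proposition~\ref{W_prp}(3).

For~(2), note that $N$ is ample on the fibers of $D\lra S$.
Let $D_0\subset Q$ be the zero section and $D_{\infty}\subset Q$ the section along which $Q$ is attached to~$W_B$.
A curve $C\subset Q$ lying over a point of $S$ satisfies $D_0\cdot C\ge D_{\infty}\cdot C$.
If $\beta\neq0$, then the graph has a $W_B$-vertex and every $Q$-vertex has $D_{\infty}\cdot C>0$.
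Since the numbers $D_0\cdot C$ add up to $D\cdot A=0$, there are no $Q$-vertices.
This proves Lemma~\ref{rel_lmm}.

To prove Theorem~\ref{main_thm}, we apply (G1) to the cuts of $Y_B$ and $Y_{B_0}$ provided by Proposition~\ref{cut_prp}.
The class $A$ of a $Z$-vertex has positive area and $D\cdot A\ge0$, and so $H\cdot A>0$.
By Lemma~\ref{rel_lmm}(1) and~(\ref{adj_e}), a $W_B$-vertex of a nonzero term either has $\beta_v=0$,
or has degree at least $e$ and genus at least~$h$.
The graphs in which all $W_B$-vertices have $\beta_v=0$ make the same contribution for $B$ as for~$B_0$,
by Lemma~\ref{rel_lmm}(3).
If $g<h$ or $d<e$, there are no other graphs for~$B$.
The degree and genus of $B_0$ exceed $e$ and~$h$, and so there are no other graphs for $B_0$ if $g\le h$ or $d\le e$.
This gives the first claim of the theorem.

Suppose $(g,d)=(h,e)$ and some $W_B$-vertex has $\beta_v\neq0$.
Then $\beta_v=[B_i]$ for a component $B_i$ of degree~$e$.
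No degree is left for $Z$-vertices, so that the graph consists of this vertex only.
By Lemma~\ref{rel_lmm}(2) and Proposition~\ref{W_prp}(2), it contributes $(-1)^{r((a-1)e+1-h)}$.
The classes $[B_i]$ are distinct, since they are orthogonal and have positive squares.
Thus, there are $m$ such graphs, and the second claim follows.

\section{Construction of the Hypersurfaces}

\subsection{Disconnected Curves in K3 Surfaces}

In this subsection we prove Proposition~\ref{curve_prp}.
The moduli space of smooth K3 surfaces with a primitive polarization $H$ of degree $4k$ is connected;
see Chapter~6 of~\cite{Hu}.
By Moser's theorem, any two such surfaces, with any K\"ahler forms in the class~$H$, are symplectomorphic.
It is thus sufficient to find the curve in one of them.

Let $\bT=\R^4/\Z^4$ and $\om_0=dx_1dx_2+k\,dx_3dx_4$. We put
$$\xi=x_4+p_1x_2,\qquad \eta=x_4-p_2x_2,$$
$$\tau_1=dx_1\,d\xi,\qquad \tau_1'=kp_1\,dx_3\,d\eta,\qquad
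\tau_2=-dx_1\,d\eta,\qquad \tau_2'=kp_2\,dx_3\,d\xi.$$
Identifying constant $4$-forms with their integrals, we find that
\begin{equation}\label{tau_e}
\tau_1+\tau_1'+\tau_2+\tau_2'=a\om_0,\qquad
\tau_i\om_0=\tau_i'\om_0=kp_i,\qquad \tau_i\tau_i'=kap_i.
\end{equation}
The forms $\tau_1$, $\tau_1'$, $\tau_2$, and $\tau_2'$ are Poincar\'e dual to unions $T_1$, $T_1'$, $T_2$, and $T_2'$
of suitably oriented level sets of the maps
$$(x_1,\xi),\quad (x_3,\eta),\quad (x_1,\eta),\quad (x_3,\xi)\!:~\bT\lra\R^2/\Z^2,$$
respectively. We choose all levels generically and put
$$C_i=T_i\cup(-T_i)\cup T_i'\cup(-T_i').$$
By~(\ref{tau_e}), $C_i$ is a connected union of symplectic tori with positive transverse double points.
It avoids the sixteen fixed points of the involution $x\mapsto-x$.
Given a torus in $C_1$ and a torus in~$C_2$, one of the functions $x_1,x_3,\xi,\eta$ is constant on both, with different values.
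Thus, $C_1$ and $C_2$ are disjoint.

Let $K=\bT/\!\pm\!1$, with the symplectic form induced by $2\om_0$ on its smooth part.
The image of $C_i$ in $K$ is an immersed symplectic surface with positive transverse double points.
We smooth each double point in a small ball.
This produces disjoint connected embedded symplectic surfaces $B_1$ and $B_2$ in the smooth part of~$K$.

Choose a linear complex structure on $\bT$ compatible with~$\om_0$.
Then $K$ is a Kummer surface with sixteen nodes.
The square of a symmetric line bundle on $\bT$ with first Chern class $\om_0$ descends to an ample line bundle $H$ on~$K$, and
$$H^2=\frac12(2\om_0)^2=4k.$$
The pair $(K,H)$ is the central fiber of a family $(K_t,H)$, with $K_t$ a smooth K3 surface for $t\neq0$.
To obtain it, deform the minimal resolution of $K$ generically, keeping $H$ of type $(1,1)$,
and contract the sixteen $(-2)$-curves in the central fiber.

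We next carry the flat form to~$K_t$.
The bundle $H\lra K$ has a Hermitian metric whose curvature is the flat form.
Near a node, its potential is a positive multiple of $|z|^2=|\zeta|$.
Here $z$ is a unitary coordinate on $\bT$ and $\zeta=(z_1^2,\sqrt2z_1z_2,z_2^2)$ embeds the node in~$\C^3$.
For a small $\delta>0$, we replace $|\zeta|$ by a regularized maximum of $|\zeta|$ and $\delta+|\zeta|^2$.
This function is smooth and strictly plurisubharmonic near $0\in\C^3$, and the metric is unchanged near $B_1\cup B_2$.
The local embeddings $\zeta$ extend to the family.
We extend the new metric to the family, using the same potentials near the nodes.
For small~$t$, its curvature is a K\"ahler form on $K_t$ in the class~$H$.
Near $B_1\cup B_2$, the family is smoothly trivial and these forms converge to the flat one.
Thus, $B_1$ and $B_2$ give disjoint symplectic surfaces in~$K_t$.

The manifold $K_t$ is obtained from $K$ by replacing a neighborhood of each node with a copy of the disk bundle in~$T^*S^2$.
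The group $H_2(K_t;\Q)$ is spanned by the sixteen vanishing spheres and the images of the $2$-cycles in $\bT$
that avoid the fixed points.
Both $[B_1]+[B_2]$ and $aH$ vanish on the spheres.
By~(\ref{tau_e}), both take the value $2a\om_0(\gamma)$ on the image of a cycle~$\gamma$.
Since $H^2(K_t;\Z)$ has no torsion, $B_1\cup B_2$ is dual to~$aH$. Furthermore,
$$H\cdot B_i=\frac12\cdot2\om_0\cdot2(\tau_i+\tau_i')=4kp_i.$$

Finally, suppose $T\subset\bT$ is a two-dimensional subtorus through the origin, dual to a form~$\tau$.
Its image in $K$ is a sphere through four nodes.
Since $T^*S^2$ is simply connected, it can be modified near the nodes to give a class $\beta_{\tau}\in H_2(K_t;\Z)$, and
$$B_i\cdot\beta_{\tau}=\frac12\,C_i\cdot T=(\tau_i+\tau_i')\,\tau.$$
If $\tau=dx_3dx_4$, then $H\cdot\beta_{\tau}=1$. Thus, $H$ is primitive, as required.
If $\tau=dx_2dx_3$, then $B_1\cdot\beta_{\tau}=1$ and $B_2\cdot\beta_{\tau}=-1$.
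This completes the proof of Proposition~\ref{curve_prp}.

\subsection{Symplectic Smoothings}

We recall Donaldson's criterion~\cite{Do}.
Suppose $f$ is a smooth section of a Hermitian line bundle over a K\"ahler manifold.
Then $|\bpar f|<|\partial f|$ along $f^{-1}(0)$ if and only if $f$ is transverse to the zero section and
$f^{-1}(0)$ is symplectic, with the orientation induced by~$f$.
The next lemma shows that a non-holomorphic perturbation of a singular hypersurface
needs to be controlled only along its zero set in the singular locus.

\begin{lmm}\label{smooth_lmm}
Suppose $X$ is a compact K\"ahler manifold, $S\subset X$ is a complex submanifold, and $s$ is a holomorphic section
of a Hermitian holomorphic line bundle.
Assume that $s$ and $\nabla s$ vanish along~$S$, the Hessian of $s$ is nondegenerate on the normal bundle of~$S$,
and $\nabla s\neq0$ on $s^{-1}(0)-S$.
Let $\rho$ be a smooth section, $\si=\rho|_S$, and $\kappa\in(0,1)$. If
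\begin{equation}\label{kappa_e}
|\bpar\rho|<\kappa|\partial\si|\qquad\hbox{along}~~\si^{-1}(0),
\end{equation}
then the section $s_{\ep}=s-\ep\rho$ satisfies $|\bpar s_{\ep}|<\kappa|\partial s_{\ep}|$ along $s_{\ep}^{-1}(0)$
for all sufficiently small $\ep>0$.
The bound on $\ep$ is uniform in compact families of metrics and sections~$\rho$ that satisfy~(\ref{kappa_e}).
\end{lmm}

Suppose not. Then there exist $\ep_j\lra0$ and $x_j\lra x$ such that
\begin{equation}\label{bad_e}
s(x_j)=\ep_j\rho(x_j),\qquad
\kappa\big|\nabla s-\ep_j\partial\rho\big|_{x_j}\le\ep_j\big|\bpar\rho\big|_{x_j}.
\end{equation}
Both $s(x_j)$ and $\nabla s|_{x_j}$ are $O(\ep_j)$, and so $x\in S$.
Since the Hessian is nondegenerate, the distance from $x_j$ to $S$ is~$O(\ep_j)$.
It follows that $s(x_j)=O(\ep_j^2)$, and thus $\si(x)=0$ by the first equation in~(\ref{bad_e}).
After passing to a subsequence, $\ep_j^{-1}\nabla s|_{x_j}$ converges to an element in the image of the Hessian at~$x$.
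Such an element vanishes on~$T_xS$.
We divide the inequality in~(\ref{bad_e}) by~$\ep_j$, pass to the limit, and restrict the covector on the left to~$T_xS$.
This gives $\kappa|\partial\si|_x\le|\bpar\rho|_x$, contrary to~(\ref{kappa_e}).
The same argument applies if the metric and $\rho$ vary with $j$ in a compact family.

\subsection{The Symplectic Cut}
\label{cut_subs}

In this subsection we define $Y_B$ and prove Proposition~\ref{cut_prp}.

We first choose an equation for~$B$.
Identify a neighborhood of $B$ in $S$ with a neighborhood of the zero section in its symplectic normal bundle,
and make the latter a holomorphic line bundle over a Riemann surface.
The resulting complex structure is tamed by $\om_S$ near~$B$.
We extend it to an $\om_S$-tamed almost complex structure $J_S$ on~$S$.
The line bundle of the divisor $B$ is holomorphic near $B$ and is trivialized by its canonical section away from~$B$.
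As a smooth bundle, it is isomorphic to~$L$.
We thus obtain a transverse section $\si$ of $L$ with zero set $B$ and connections $\nabla$ in $L_{\pm}$ such that\\
${}\quad$ (J1) $\si$ is holomorphic with respect to $J_S$ and the product connection in~$L$;\\
${}\quad$ (J2) on a neighborhood $U$ of $B$, $J_S$ is integrable and the connections define holomorphic structures on~$L_{\pm}$.\\
For $B_0$, we use the standard structures and $\si=\rho_0|_S$.
In the rest of this subsection, $\partial$ and $\bpar$ refer to the standard complex structures.
By Donaldson's criterion, $|\bpar\si|<\kappa|\partial\si|$ along $B$ for some $\kappa<1$.
All constants below are chosen to work for both $B$ and~$B_0$.

Let $\pi$ also denote a retraction of a neighborhood of $S$ in $\bP^n$ onto $S$ whose differential along $S$
is the orthogonal projection.
Over this neighborhood, we identify $\cO(1)$ and $\cO(a-1)$ with $\pi^*L_+$ and~$\pi^*L_-$, extending the identity over~$S$.
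The map $(\pi,u,v)$ then identifies a neighborhood of $S$ with a neighborhood of the zero section in~$E$,
and under this identification $s=q$.
We give $E$ the Hermitian metric of the normal bundle of~$S$. The form
$$\om_E=\pi^*\om_S+\frac{\mathfrak i}{2}\partial\bpar|w|^2$$
is K\"ahler near the zero section of the holomorphic bundle $E$ and agrees with $\om$ on $T\bP^n|_S$.
Thus, $\om_E-\om=d\lambda$ for a $1$-form $\lambda$ with $|\lambda|=O(|w|^2)$.
Cutting off $\lambda$ at a small radius~$\delta$, we obtain a closed form $\om'$ on~$\bP^n$ such that
$$\|\om'-\om\|_{C^0}=O(\delta),\qquad \om'=\om_E\quad\hbox{on}~~\{|w|^2\le2c\},$$
for some $c>0$.
We fix $\delta$ so small that every form on the segment from $\om$ to $\om'$ is symplectic, and is
nondegenerate on the kernel of every real-linear map $T_x\bP^n\lra\C$ whose antilinear part is shorter
than $\kappa$ times its linear part.

Let $\vartheta$ be a function which equals $1$ near $0$ and is supported in~$[0,c)$. We put
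$$\rho=\vartheta\big(|w|^2\big)\,\pi^*\si,\qquad Y_B=\{s=\ep\rho\}.$$
Along $B$, $\nabla\rho=\nabla\si\circ d\pi$, and so (\ref{kappa_e}) holds.
By Lemma~\ref{smooth_lmm}, if $\ep$ is small, then $Y_B$ is a smooth hypersurface of degree $a$ which is symplectic
for all forms on the segment from $\om$ to~$\om'$.
For a fixed~$\si$, the condition~(\ref{kappa_e}) is convex in~$\rho$.
Thus, any other extension of $\si$ satisfying~(\ref{kappa_e}) gives a symplectically isotopic hypersurface.
In particular, $Y_{B_0}$ is symplectically isotopic to the smooth complex hypersurface $\{s=\ep\rho_0\}$.

We cut $(\bP^n,\om')$ along $\{|w|^2=c\}$, using scalar multiplication on~$E$; see~\cite{Le}.
The outer piece is the symplectic blowup of $\bP^n$ along~$S$, with exceptional divisor~$\bP E$.
Its symplectic class is $H-c'\,\PD[\bP E]$ with $c'>0$.
Near the cut and outside of it, $Y_B$ coincides with~$s^{-1}(0)$, and the cone $q^{-1}(0)$ is preserved by scalar multiplication.
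Thus, the cut of $\bP^n$ induces a cut of~$Y_B$.
Its outer piece $(Z,D)$ does not depend on $B$ and has the claimed symplectic class.
The class $H$ equals $\pi^*H$ on the tube $\{|w|^2\le2c\}$, and so descends as claimed.

The inner piece of $\bP^n$ is the K\"ahler quotient of $E\oplus\C$ at the level $|w|^2+|t|^2=c$.
This is $P$, with a K\"ahler form~$\om_P$.
The inner piece of $Y_B$ is
$$\big\{[w,t]\in P\!:q(w)=\ep f\si t^2\big\},\qquad\hbox{where}\quad f=\frac{\vartheta(|w|^2)}{c-|w|^2}.$$
The function $f$ is smooth on $P$ and equals $1/c$ on the section $S=\{w=0\}$.
The circle acts on $P$ by
\begin{equation}\label{action_e}
z\cdot[u,v,t]=\big[zu,z^{-1}v,t\big].
\end{equation}
Let $\Omega$ be the sum of the average of $\om_P$ under this action and of $R\,\pi^*\om_S$, with $R>0$.
The structure $J_S$ and the connections $\nabla$ induce an almost complex structure $J$ on~$P$ for which $\pi$ is holomorphic.
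We take $R$ so large that $\Omega$ tames~$J$.

We now deform $\om_P$ linearly to $\Omega$ and $f$ linearly to the constant~$1/c$, and apply Lemma~\ref{smooth_lmm}
on $P$ to the sections $q$ and $f\si t^2$.
All these metrics are invariant under scalar multiplication on~$E$, so that the fibers of $\pi$ are orthogonal to~$S$.
They restrict to multiples of $\om_S$ on~$S$.
Thus, (\ref{kappa_e}) holds throughout.
If $\ep$ is sufficiently small, we obtain a deformation through symplectic submanifolds, all of which meet
$\bP E$ transversally along~$D$.
It ends with the manifold $W_B$ of~(\ref{W_e}), with $\ep/c$ in place of~$\ep$.
This proves Proposition~\ref{cut_prp}.

\subsection{Topology}

In this subsection we prove Proposition~\ref{top_prp}.
Thus, $r=1$ and $s=uv$.
We may assume that $\rho=\pi^*\si$ on the whole tube $\{|w|^2\le c\}$.
For small~$\ep$, the part of $Y_B$ in this tube is a deformation retract of
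$$M=\{uv=\ep\si\}\subset L_+\oplus L_-.$$
The rest of $Y_B$ has two components, which are homotopy equivalent to
$$V_+=\{v=0\}-S\qquad\hbox{and}\qquad V_-=\{u=0\}-S.$$
They are attached along the circle bundles $\Sigma_+$ and $\Sigma_-$ of $L_+$ and~$L_-$.

The space $V_+$ is the Milnor fiber of $X_1^4+\ldots+X_4^4$ and is thus $2$-connected.
The space $V_-$ is its quotient by a free action of~$\Z_4$.
Thus, $\pi_1(V_-)=\Z_4$ is generated by a meridian of $S$, and $H_2(V_-)=H_2(\Z_4)=0$.
Since $H$ is primitive, $\Sigma_+$ is simply connected and $\pi_1(\Sigma_-)\lra\pi_1(V_-)$ is an isomorphism.
By the Gysin sequence, the image of $H_2(\Sigma_-)$ in $H_2(S)$ is~$H^{\perp}$.

The locus $\{u=0\}$ in $M$ is the disjoint union of the codimension-two submanifolds $M_i=L_-|_{B_i}$, $i=1,2$.
Its complement is $L_+$ minus the zero section and retracts onto~$\Sigma_+$.
It follows that $M$ is simply connected, and so is $Y_B$ by van Kampen's theorem.
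It also follows that the intersection numbers with $M_1$ and $M_2$ identify the cokernel of
$H_2(\Sigma_+)\lra H_2(M)$ with~$\Z^2$.
On $\Sigma_-$, we have $u=\ep\si/v$.
Thus, a class in $H_2(\Sigma_-)$ lying over $\beta$ has intersection number $B_i\cdot\beta$ with~$M_i$.
The Mayer-Vietoris sequence now gives
$$H_2(Y_B;\Z)\approx\Z^2\big/\big\{(B_1\cdot\beta,B_2\cdot\beta)\!:\beta\in H_2(S;\Z),~H\cdot\beta=0\big\}.$$
All these pairs are multiples of $(1,-1)$, and $\beta_0$ gives the pair $(1,-1)$ itself.
Thus, $H_2(Y_B;\Z)\approx\Z$.

By Poincar\'e duality, the homology of $Y_B$ has no torsion.
Since $H^3=5$ on~$Y_B$, the class $H$ generates $H^2(Y_B;\Z)$.
Since $Y_B$ is a symplectic hypersurface of degree~$5$,
$$c(TY_B)=(1+H)^5/(1+5H).$$
Thus, $Y_B$ is spin and has the same first Pontryagin class and euler characteristic as the complex quintic,
and therefore the same~$b_3$.
By Wall's theorem~\cite{W}, a closed simply connected spin $6$-manifold with torsion-free homology is determined
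up to diffeomorphism by $b_3$, the cubic form on~$H^2$, and~$p_1$.
This completes the proof.

\section{Proof of Proposition~\ref{W_prp}}
\label{W_sec}

\subsection{Localization}

In this subsection we prove (1) and~(2).
The action~(\ref{action_e}) is Hamiltonian for $\Omega$ and preserves $W_B$ and~$\pi$.
Its fixed locus in $W_B$ is
$$B\sqcup\bP E_+\sqcup\bP E_-,$$
where $B$ lies in the section $\{w=0\}$ and $\bP E_{\pm}=S\times\bP^{r-1}$.
The normal bundle of $B$ in $W_B$ is $E_+\oplus E_-$, with weights $+1$ and~$-1$.

Let $J_S'$ be a complex structure on $S$ without curves, as in the proof of Lemma~\ref{rel_lmm}.
If it is close to the standard one, its product with the standard structure on $\bP^{r-1}$ is tamed by $\Omega$ on~$\bP E_{\pm}$.
We extend these structures to an invariant $\Omega$-tamed almost complex structure $J'$ on~$W_B$.
Every $J'$-holomorphic curve in $\bP E_{\pm}$ lies in a fiber of~$\pi$.

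Suppose $\phi\!:\Sigma\lra W_B$ is a stable genus-$g$ $J'$-holomorphic map fixed by the action,
and $\Sigma'$ is an irreducible component of~$\Sigma$.
The image of $\Sigma'$ is invariant.
If it is not pointwise fixed, then the orbits are tangent to it, and $\pi\circ\phi$ has rank at most one on~$\Sigma'$.
In this case, $\pi_*\phi_*[\Sigma']=0$.
The same is true if the image lies in~$\bP E_{\pm}$.
The only other possibility for a nonconstant component is that it covers some~$B_i$, and then $g\ge g_i$.
It follows that
$$\big(g,\pi_*\phi_*[\Sigma]\big)\in\Lambda_B.$$
Along with the first case of~(G3), this implies~(1).

Suppose in addition that $g=g_i$, there are no marked points, $\pi_*\phi_*[\Sigma]=[B_i]$, and $D\cdot\phi_*[\Sigma]=0$.
Since the classes $[B_j]$ are linearly independent, one component of $\Sigma$ is mapped onto $B_i$ with degree one.
The area of $\phi$ equals that of~$B_i$, and so $\phi$ is constant on all other components.
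Since $\phi$ is stable and $g=g_i$, it is an isomorphism onto~$B_i$.
By~(\ref{adj_e}), the virtual dimension of the moduli space is
$$\chi\big(E_+|_{B_i}\big)+\chi\big(E_-|_{B_i}\big)=r(ae_i+2-2g_i)=0.$$
Since $\chi(E_-|_{B_i})=r((a-1)e_i+1-g_i)$, claim~(2) follows from~(\ref{loc_e}).

\subsection{Vertical Classes}

It remains to prove~(3).
We will write the invariant as a family invariant over $S$ and deform the family to one
that depends only on the $1$-jet of~$\si$.
We absorb the constant $\ep$ into~$\si$.

We use the almost complex structure $J$ of Subsection~\ref{cut_subs}.
By~(J1), $W_B$ is a $J$-complex submanifold of~$P$.
A $J$-holomorphic curve whose class projects to zero in $S$ lies in a fiber of~$\pi$.
Consider the product family $S\times W_B\lra S$.
At the first marked point, we add the insertion
$$\theta=(\textnormal{id}\times\pi)^*\PD[\Delta_S],$$
where $\Delta_S\subset S\times S$ is the diagonal.
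Since the integral of $\theta$ over the first factor is~$1$,
the resulting family invariant equals $\langle\ldots\rangle^B_{g,0,b}$.
We can represent $\theta$ by a form supported over a small neighborhood of~$\Delta_S$.
By~(G4), we can then replace the fiber $W_B$ over $x\in S$ by the part of $W_B$ lying over a small ball centered at~$x$.

Let $\chi_B\!:S\lra[0,1]$ be a function which equals $1$ near $B$ and is supported in the set $U$ of~(J2).
Let $\cU\subset TS$ be a small disk bundle.
For each $x\in S$, choose a chart $\cU_x\lra S$ centered at~$x$, with the identity as its differential at~$0$,
and trivializations of $L_{\pm}$ over it that extend the identity of~$L_{\pm}|_x$.
We can choose them to depend smoothly on $x$ and to be holomorphic whenever $x$ lies in the support of~$\chi_B$.
Indeed, local choices of the inverse charts and of the trivializations can be patched by a partition of unity in~$x$.
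In such a chart, $J_S$, $\nabla$, and $\si$ become an almost complex structure $J_x(z)$, connection forms $A_x^{\pm}(z)$,
and a function $\si_x\!:\cU_x\lra L_x$.
By~(J1), the map
$$\ell_x=\chi_B(x)\,\nabla\si|_x\!:T_xS\lra L_x$$
is complex linear.
For $\lambda\in[0,1]$, we put
$$J_x^{\lambda}(z)=J_x(\lambda z),\qquad A_x^{\pm,\lambda}(z)=\lambda A_x^{\pm}(\lambda z),\qquad
\si_x^{\lambda}(z)=\si_x(\lambda z)+(1-\lambda)\ell_x(z).$$
The function $\si_x^{\lambda}$ is holomorphic with respect to $J_x^{\lambda}$ and $A_x^{+,\lambda}+A_x^{-,\lambda}$.
For the first summand, this follows from~(J1) by rescaling.
The second summand is nonzero only if the chart and the trivializations are holomorphic.
In that case, $J_x^{\lambda}$ is constant and the connection forms are of type~$(1,0)$.

It follows that
$$\cW_x^{\lambda}=\big\{(z,[w,t])\in\cU_x\times\bP(E_x\oplus\C)\!:q(w)=\si_x^{\lambda}(z)\,t^2\big\}$$
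is almost complex wherever it is smooth.
It is singular only over the common zeros of $\si_x^{\lambda}$ and its differential.
We have $\si_x^{\lambda}(0)=\si(x)$, and if $\si(x)=0$, then $d\si_x^{\lambda}|_0=\nabla\si|_x\neq0$.
Thus, after shrinking~$\cU$, we obtain a smooth family of almost complex manifolds over $S\times[0,1]$.
They are tamed by the sum of a Fubini-Study form and a large multiple of the constant form $\om_S|_x$ on~$\cU_x$.
Every connected closed curve in $\cW_x^{\lambda}$ lies over a single point $z\in\cU_x$.
The stable maps of degree $b$ lying over a compact subset of $\cU$ therefore form a compact space.

The insertions extend over this family.
The class $\theta$ is the pull-back of the Thom class of~$TS$.
The class $\pi^*\gamma$ is the pull-back of $\gamma$ from the base~$S$.
The class $\iota_!\delta$ is the push-forward of the pull-back of $\delta$ to the divisor $\{t=0\}=\cU\times_SD$.
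By~(G4), $\langle\ldots\rangle^B_{g,0,b}$ equals the family invariant of
\begin{equation}\label{linear_e}
\cW_x^0=\big\{q(w)=\big(\si(x)+\ell_x(z)\big)t^2\big\},\qquad x\in S,
\end{equation}
with the complex structures induced from the products $\cU_x\times\bP(E_x\oplus\C)$.

The family~(\ref{linear_e}) makes sense for every $\om_S$-tamed almost complex structure $J_S$ and every nowhere zero section
$$(\si,\ell)\in\Gamma\big(S;L\oplus\textnormal{Hom}_{\C}(TS,L)\big).$$
No relation between $\ell$ and the derivative of $\si$ is needed.
By~(G4), its invariant is constant under homotopies of such data.
The almost complex structures chosen for $B$ and for $B_0$ are joined by a path of tamed ones.
Along this path, $L\oplus\textnormal{Hom}_{\C}(TS,L)$ is a bundle of real rank six over the five-dimensional manifold $S\times[0,1]$.
A generic section extending the two given ones thus has no zeros.
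We conclude that
$$\langle\ldots\rangle^B_{g,0,b}=\langle\ldots\rangle^{B_0}_{g,0,b}.$$
This completes the proof of Proposition~\ref{W_prp}, and with it the proof of Theorem~\ref{main_thm}.

\end{document}
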